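# Temperature dependent Hall resistance of 2D carriers with screened disorder and carrier-carrier collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Boltzmann equation for the Hall resistance of a two-dimensional system, keeping both the temperature dependent screening of charged impurities and the full Born collision integral of the carriers. For $T\ll T_F$ we obtain the Hall ratio $r_H$ in closed form for any screening strength, any classical magnetic field, and any ratio of the two scattering rates. Without carrier collisions the result corrects the published law $r_H-1=(\pi^2/3)(T/T_F)^2$. With them, $r_H$ passes through a maximum deep in the degenerate regime. We prove that in clean samples this is the largest value reached below any fixed multiple of $T_F$, and that its excess over unity is a calculable constant divided by $k_Fl\ln k_Fl$.

---

Dilute two-dimensional (2D) carrier systems have a resistivity that rises steeply with temperature [1]. The screening theory attributes this to the thermal weakening of screening near the wave vector $2k_F$ [2,3]. The Hall coefficient provides a separate test of the theory. Gao *et al.* found that it drops by about 20% on heating a dilute hole gas [4], whereas the interaction correction of Zala *et al.* is small in that regime and falls off as $1/T$ [5]. Das Sarma and Hwang [6] then computed the Hall ratio $r_H=\langle\tau^2\rangle/\langle\tau\rangle^2$ of the screening theory numerically. They found a non-monotonic variation of 10–20% and gave the low temperature law $r_H=1+(\pi^2/3)(T/T_F)^2$.

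That calculation has two limitations. (1) Its low temperature law does not depend on screening, although the $2k_F$ anomaly makes $\tau$ vary across the thermal window by a relative amount $T/T_F$. (2) It leaves out collisions between carriers, so its $r_H$ does not depend on the impurity density. Such collisions conserve the current, but they mix carriers of different energies, and $r_H-1$ measures how $\tau$ differs between those carriers.

The second effect has long been known [7]. The closest treatment is that of Lee, Finkel'stein and Schwiete [8], who use a phenomenological collision time and a smooth, temperature independent impurity rate. Kiliptari and Maslov calculated collision corrections to magnetotransport for nonparabolic bands [9]. Kiliptari, Yudson and Maslov recently solved the kinetic equation exactly for the zero-field conductivity of such bands, with an energy independent impurity time [10]. The $2k_F$ anomaly of the impurity rate is absent from these works. It has a component even in $\varepsilon-\mu$, and so excites a different sector of the collision operator from a smooth rate or a nonparabolic band.

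In this Letter we treat both effects together, with no relaxation time approximation, and derive the Hall ratio through the whole crossover from impurity dominated to collision dominated transport. We use the Fourier method for Fermi liquid collision integrals [11] and its connection with reflectionless potentials [12]. The collision kinematics and the leading logarithmic matrix elements are also known [13], and we rederive what we need. To our knowledge the results (7), (11), (13) and (14) below are new.

We take a parabolic band of spin-1/2 carriers and set $\hbar=k_B=1$. Carrier energies are measured in $E_F$ and momenta in $k_F$. We write $t=T/T_F$, $x=(\varepsilon-\mu)/t$, $f=1/(e^x+1)$ and $w(x)=f(1-f)$. The static polarizability at $q=2k_Fz$, in units of $N_0=m/\pi$, is [14]

$$
P(z,t)=\int_0^\infty d\varepsilon'\Big(-\frac{\partial f}{\partial\varepsilon'}\Big)\Big[1-\mathrm{Re}\sqrt{1-\varepsilon'/z^2}\Big].\tag{1}
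$$

The impurity transport rate $\gamma=1/\tau$ and the screened interaction $V$, in units of $1/N_0$, are

$$
\gamma(\varepsilon)=\int_0^{\pi/2}d\theta\,\sin^2\theta\;R(z,P)\big|_{z=\sqrt\varepsilon\sin\theta},\qquad
R=\frac{\bar\gamma\,S(z)}{[z+q_0\mathcal F(z)P]^2},\qquad
V=\frac{q_0\mathcal F(z)}{z+q_0\mathcal F(z)P}.\tag{2}
$$

Here $q_0=q_{TF}/2k_F$, $\bar\gamma$ is proportional to the impurity density, and $S$ and $\mathcal F$ are positive, continuously differentiable form factors. A strictly 2D layer with in-plane impurities has $S=\mathcal F=1$. We hold $R$ and $V$ constant beyond an arbitrary $z_m>1$, so that both lie between positive bounds. None of our explicit formulas contains $z_m$.

Temperatures range over $0<t\le t_1$, with $t_1$ arbitrary but fixed. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that do not depend on $t$, on the impurity density, or on the field.

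In a uniform electric field the distribution changes by $(-\partial f/\partial\varepsilon)\,p\,e^{i\vartheta}\phi(\varepsilon)$. The natural scalar product is $(\phi,\phi')=\int\chi\,\phi\phi'\,d\varepsilon$, with $\chi=-\varepsilon\,\partial f/\partial\varepsilon$. This weight has unit integral and defines the average $\langle\cdot\rangle$. The complex conductivity is

$$
\sigma=\frac{ne^2}{m}\,\big(1,[\gamma+C-i\omega_c]^{-1}1\big),
$$

where the carrier collision operator $C$ is given by the golden rule:

$$
(\phi,C\phi)=\frac{\pi^2}{2m^2E_FT}\int\frac{d^2p_1d^2p_2d^2p_3}{(2\pi)^6}\frac{WF}{N_0^2}\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,\big|\mathbf p_1\phi_1+\mathbf p_2\phi_2-\mathbf p_3\phi_3-\mathbf p_4\phi_4\big|^2 .\tag{3}
$$

Equation (3) alone is written in ordinary units. In it $\mathbf p_4=\mathbf p_1+\mathbf p_2-\mathbf p_3$ and $F=f_1f_2(1-f_3)(1-f_4)$. The factor $W=V_d^2+V_e^2-V_dV_e$ contains the direct and exchange amplitudes, and $W\asymp1$.

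Momentum conservation gives $C1=0$. Let $Q$ project off the constants, and put $A=Q(\gamma+C)Q$ and $\delta\gamma=\gamma-\langle\gamma\rangle$. Eliminating the range of $Q$ gives

$$
\rho_{xx}-i\rho_H=\frac{m}{ne^2}\Big[\langle\gamma\rangle-i\omega_c-\big(\delta\gamma,[A-i\omega_c]^{-1}\delta\gamma\big)\Big].
$$

The Hall ratio $r_H=ne\rho_H/B$ is therefore exactly

$$
r_H=1+\big(\delta\gamma,[A^2+\omega_c^2]^{-1}\delta\gamma\big).\tag{4}
$$

For $C=0$ and $B\to0$ this is the quantity $\langle\tau^2\rangle/\langle\tau\rangle^2$ of Ref. [6], which we call $r_H^{\rm imp}$.

We now state our results. Let $\gamma_0=1/\tau_0$ be the impurity rate at the Fermi level at $T=0$, and let $g=k_Fl=2E_F\tau_0$. The impurities enter through two further numbers,

$$
c=-\frac{\pi}{4\gamma_0}\,\partial_PR(1,1),\qquad
b=\frac c2+\frac1{2\gamma_0}\int_0^{\pi/2}d\theta\,\sin^3\theta\;\partial_zR(\sin\theta,1).\tag{5}
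$$

The first is the familiar slope of the resistivity, $\rho=\rho_0[1+ct+o(t)]$ [3]. The collisions enter through $v=V(z{=}1,P{=}1)$, which lies in $(0,1)$. We define

$$
\gamma_{ee}=\frac\pi8(2-v+v^2)E_Ft^2\Lambda,\qquad \Lambda=\ln(2+1/t),\qquad
\lambda=\frac{v(1-v)}{2-v+v^2},\qquad \alpha=\frac{\sqrt{9+16\lambda}-3}{4}.\tag{6}
$$

Thus $0<\alpha<0.1$, and $\alpha\to0$ for both weak and strong screening.

Put $\zeta=\gamma_{ee}\tau_0$ and $\beta=\omega_c\tau_0$. Our main result is that, as $t\to0$,

$$
\boxed{\;r_H-1=t^2\,[1+o(1)]\int\frac{d\nu(h)}{(1+\zeta h)^2+\beta^2},\qquad \nu=\frac{\pi^2}{3}b^2\,\nu_o+c^2\,\nu_e\;}\tag{7}
$$

**uniformly in $\zeta\ge0$ and $\beta$.** The measures $\nu_e$ and $\nu_o$ are the distributions of collision rates $h\gamma_{ee}$ for the parts of $\delta\gamma$ that are even and odd in $x$. For any bounded continuous $\Phi$,

$$
\int\Phi\,d\nu_e=\int_{-\infty}^\infty dx\,w(x)\,\frac{G(x)^2}{x^2+\pi^2}\,\Phi\Big(1+\frac{x^2}{\pi^2}\Big),\qquad G(x)=\int_0^x\ln\Big(2\cosh\frac y2\Big)dy,\tag{8}
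$$

$$
\begin{aligned}
\int\Phi\,d\nu_o={}&3\int_0^\infty dy\;y\tanh\pi y\,\left|\frac{\Gamma(-\alpha+iy)\,\Gamma(\frac32+\alpha+iy)}{\Gamma(\frac12-\alpha)\,\Gamma(2+\alpha)}\right|^2\Phi(1+4y^2)\\
&+\frac{3\sqrt\pi}{4}\,\frac{\Gamma(\frac12+\alpha)^2\,\Gamma(\frac32+2\alpha)}{\Gamma(2\alpha)\,\Gamma(2+\alpha)^2}\,\Phi(1-4\alpha^2).
\end{aligned}\tag{9}
$$

Their total weights are $1-\pi^2/12$ and $1$, respectively. The magnetoresistance $[\rho_{xx}(B)-\rho_{xx}(0)]/\rho_0$ is given by the right side of Eq. (7) with an extra factor $\beta^2/(1+\zeta h)$ in the integrand.

For a strongly screened, strictly 2D layer ($q_0\to\infty$) one has $b=1$, $c=2$ and $\alpha=0$. No material parameter is then left except $\zeta$ and $\beta$:

$$
r_H-1\simeq t^2\int_{-\infty}^\infty dx\,w(x)\,\frac{(x^2+\pi^2)/4+4G(x)^2/(x^2+\pi^2)}{[1+\zeta(1+x^2/\pi^2)]^2+\beta^2}.\tag{10}
$$

Three consequences concern the weak field limit. First, setting $\zeta=0$ gives the low temperature law of the screening theory itself:

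$$
r_H^{\rm imp}=1+\Big[\frac{\pi^2}{3}b^2+\Big(1-\frac{\pi^2}{12}\Big)c^2\Big]t^2+o(t^2).\tag{11}
$$

For $S=\mathcal F=1$, Eq. (5) becomes

$$
c=\frac{\pi q_0}{2(1+q_0)^3I_2},\qquad b=\frac c2-\frac{I_3}{I_2},\qquad I_n=\int_0^{\pi/2}\frac{\sin^n\theta\,d\theta}{(q_0+\sin\theta)^n}.\tag{12}
$$

The bracket in Eq. (11) tends to the value $\pi^2/3$ of Ref. [6] as $q_0\to0$, but it tends to $4$ as $q_0\to\infty$. At $q_0=1$, where $I_2=\pi/2-4/3$ and $I_3=\pi/2-22/15$, it is $0.123$, about 27 times smaller than $\pi^2/3$. For any form factors, Eq. (11) gives $r_H^{\rm imp}-1\ge(1-\pi^2/12)(\delta\rho/\rho_0)^2$ to leading order, where $\delta\rho=\rho-\rho_0$.

Second, at all temperatures $t\le t_1$, including nondegenerate ones, and at all impurity densities,

$$
r_H-1\asymp\frac{r_H^{\rm imp}-1}{(1+\zeta)^2}.\tag{13}
$$

At a fixed temperature the effect computed in Ref. [6] is therefore reduced by a factor of order $g^{-2}$ in a clean sample.

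Third, as $g\to\infty$,

$$
\max_{0<t\le t_1}(r_H-1)=\frac{32\,\kappa+o(1)}{\pi(2-v+v^2)\,g\ln g},\qquad \kappa=\max_{\zeta>0}\int\frac{\zeta\,d\nu(h)}{(1+\zeta h)^2}.\tag{14}
$$

The maximum occurs at $t\asymp(g\ln g)^{-1/2}$. Well above it, while $t\ll1$, the excess $r_H-1$ falls as $(gt\Lambda)^{-2}$.

We begin the derivation with the impurity rate. Equation (1) and the integral $\int_0^{\pi/2}\sin\theta\,\mathrm{Re}\sqrt{\sin^2\theta-y}\,d\theta=\frac\pi4\max(1-y,0)$, valid for $y\ge0$, give at any temperature

$$
\int_0^{\pi/2}d\theta\,\sin^2\theta\,\big[1-P(\sqrt\varepsilon\sin\theta,t)\big]=\frac{\pi}{4\varepsilon}\int_0^\varepsilon(1-f)\,d\varepsilon'.\tag{15}
$$

Fix $x$ and let $t\to0$. The right side is $\frac\pi4t\ln(1+e^x)[1+o(1)]$. The nonnegative function $1-P$ tends to zero uniformly for $z\le\sqrt\varepsilon$, and it is exponentially small when $z$ stays a fixed distance below $1$. We may therefore replace $R(z,P)-R(z,1)$ by $-\partial_PR(1,1)(1-P)$, with an error $o(t)\gamma_0$ in $\gamma$. Expanding $R(z,1)$ in $\varepsilon-1$ as well, we find

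$$
\gamma/\gamma_0=1+t\big[(b-c/2)x+c\ln(1+e^x)\big]+o(t).
$$

Equation (15) and the Lipschitz continuity of $R$ also give $|\gamma/\gamma_0-1|\lesssim t(1+|x|)$ for $|\varepsilon-1|$ below a fixed constant. For other energies this bound holds because $\gamma\asymp\gamma_0$.

The weight $\chi\,d\varepsilon=\varepsilon\,w\,dx$ tends to $w\,dx$. Under $w\,dx$ the variable $f$ is uniform on $(0,1)$, so $\ln(1+e^x)=-\ln f$ has mean and variance $1$. Hence

$$
u_t\equiv\frac{\delta\gamma}{\gamma_0t}\;\longrightarrow\;u=bx+c\Big[\ln\Big(2\cosh\frac x2\Big)-1\Big],\qquad |u_t|\lesssim1+|x|.\tag{16}
$$

Since $x$ has variance $\pi^2/3$ and $\ln(1+e^x)=x/2+\ln[2\cosh(x/2)]$, the even function in Eq. (16) has variance $1-\pi^2/12$.

We turn to the collisions. Energy and momentum conservation place the four momenta at the corners of a rectangle [13]. In axes along its sides,

$$
\mathbf p_1=(X,Y),\quad \mathbf p_2=(X',Y'),\quad \mathbf p_3=(X',Y),\quad \mathbf p_4=(X,Y').
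$$

In ordinary units the measure $d^2p_2\,d^2p_3\,\delta(\cdots)$ becomes $m\,dX'dY'$ times the element of the orientation angle, which runs over $[0,\pi)$. With $\Delta_{ij}=\phi_i-\phi_j$, Eq. (3) becomes

$$
(\phi,C\phi)=\frac{E_F}{16\pi t}\int dX\,dX'\,dY\,dY'\;WF\,\big[(X\Delta_{14}+X'\Delta_{23})^2+(Y\Delta_{13}+Y'\Delta_{24})^2\big],\tag{17}
$$

where $V_d$ and $V_e$ are taken at $z=|X-X'|/2$ and $z=|Y-Y'|/2$. At fixed $t$ this form is bounded by a constant times $E_Fe^{1/t}\|\phi\|^2$. To see this, bound the bracket by $4\sum_i\varepsilon_i\phi_i^2$ and use $F\le f_1f_2$ and $1-f\ge e^{-1/t}$.

For estimates we may replace $W$ by $1$. The energies do not depend on the signs of $X,X',Y,Y'$, so the cross terms then cancel, and the four squares contribute equally. In the variables $\varepsilon_1,\varepsilon_3,\varepsilon_4$ and $\xi=X^2$, the measure is $d\varepsilon_1d\varepsilon_3d\varepsilon_4d\xi/|XX'YY'|$ times an average over the signs. With $\omega=\varepsilon_3-\varepsilon_1$ and $\varepsilon_2=\varepsilon_4+\omega$, this gives

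$$
(\phi,C\phi)\asymp\frac{E_F}{t}\int_{\omega>0}d\varepsilon_1d\varepsilon_3\,K\,\Delta_{13}^2,\qquad
K=f_3(1-f_1)\int_0^\infty d\varepsilon_4\,f_4(1-f_2)\,J,\tag{18}
$$

$$
J=\int_0^{\min(\varepsilon_1,\varepsilon_4)}d\xi\,\sqrt{\frac{\varepsilon_1-\xi}{\xi(\xi+\omega)(\varepsilon_4-\xi)}}.
$$

Keeping only the lower half of the $\xi$ interval gives a lower bound on $J$. Replacing $\varepsilon_1-\xi$ by $\varepsilon_1$ gives an upper bound by a complete elliptic integral. The results are

$$
\sqrt{\frac{2\varepsilon_1}{\varepsilon_4}}\;\mathrm{arsinh}\sqrt{\frac{\min(\varepsilon_1,\varepsilon_4)}{2\omega}}\;\le\;J\;\lesssim\;\sqrt{\frac{\varepsilon_1}{\varepsilon_2}}\,\ln\Big(2+\frac{\varepsilon_4}{\omega}\Big).\tag{19}
$$

The Hall ratio involves $A^{-2}$, so even a small admixture of slow modes could dominate it. We exclude this by showing that

$$
(\phi,C\phi)\gtrsim\gamma_{ee}\,\|Q\phi\|^2\qquad(0<t\le t_1).\tag{20}
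$$

Take $E=\max(4,128\,t_1)$. Adding a constant to $\phi$ changes neither side, so we may assume $\int_0^E\chi\phi\,d\varepsilon=0$. Note that $0\le1-\mu\lesssim t$.

For $\varepsilon_1<\varepsilon_3\le E$, restrict $\varepsilon_4$ to $[1-\min(\omega,\frac12),\,1+t]$. There $f_4(1-f_2)\gtrsim1$. Equation (19) and the concavity of arsinh give $J\gtrsim\varepsilon_1\,\mathrm{arsinh}\,\omega^{-1/2}$. Also $(t+\omega)\,\mathrm{arsinh}\,\omega^{-1/2}\ge t\,\mathrm{arsinh}\,t^{-1/2}\gtrsim t\Lambda$. Since $t^2\chi_1\chi_3\le\varepsilon_1\varepsilon_3f_3(1-f_1)$, we obtain $K\gtrsim t^3\Lambda\chi_1\chi_3$. As $\int_0^E\chi\,d\varepsilon\gtrsim1$, Eq. (18) yields

$$
\int_0^E\chi\phi^2\,d\varepsilon\lesssim(\phi,C\phi)/\gamma_{ee}.
$$

For $\varepsilon_3>E$, take $\varepsilon_1\in[\varepsilon_3/4,\varepsilon_3/2]$ and $\varepsilon_4\in[\frac12,1]$. Then $J\gtrsim1$ and $K\gtrsim f_3\ge t\chi_3/\varepsilon_3$. Averaging $\phi_3^2\le2\Delta_{13}^2+2\phi_1^2$ over these $\varepsilon_1$ gives

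$$
\int_E^\infty\chi\phi^2d\varepsilon\le{\rm const}\cdot\frac{(\phi,C\phi)}{E_F}+8\int_{E/4}^\infty f(2\varepsilon)\,\phi^2\,d\varepsilon .
$$

In the last integral $f(2\varepsilon)\le f(\varepsilon)\le2t\chi/\varepsilon\le\chi/16$, so that term is at most $\frac12\|\phi\|^2$. Adding the two estimates, with $\gamma_{ee}\lesssim E_F$, proves Eq. (20).

Next we take $t\to0$ in Eq. (17) at fixed $x_i$, with $x_3,x_4\ne x_1$. Each end of the $\xi$ interval then contributes a factor $\Lambda$, and any fixed interior part contributes $O(1)$. At the lower end $X,X'\to0$ and $|Y|,|Y'|\to1$. Here $W\to1$ if $YY'>0$, and $W\to1-v+v^2$ if $YY'<0$. The upper end gives the same contribution with $3\leftrightarrow4$. For a bounded function $\phi(x)$, therefore,

$$
\frac{(\phi,C\phi)}{E_Ft^2\Lambda}\to\frac1{16\pi}\int dx_1dx_3dx_4\,F\,\big[(\Delta_{13}+\Delta_{24})^2+(1-v+v^2)(\Delta_{13}-\Delta_{24})^2\big].\tag{21}
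$$

Dominated convergence applies because $F$ decays exponentially and, by Eq. (19), $J\lesssim\Lambda(1+|x_1|+|x_4|)^2(1+|x_3-x_1|^{-2/3})$. The same collinear terms appear in Ref. [13].

Put $\psi_0=\sqrt w$, $\psi=\psi_0\phi$ and $k(x)=x/[2\sinh(x/2)]$. Then $F=\prod_i\psi_0(x_i)$, $\psi_0*\psi_0=k$, and $k*\psi_0=\frac12(x^2+\pi^2)\psi_0$. With $\Sigma=\int\psi\,(k*\psi)\,dx$, it follows that

$$
\int F\Delta_{13}^2=\int F\Delta_{24}^2=\int(x^2+\pi^2)\psi^2dx-2\Sigma,\qquad
\int F\Delta_{13}\Delta_{24}=\begin{cases}0,&\phi\text{ even},\\-4\Sigma,&\phi\text{ odd}.\end{cases}
$$

The two parities do not mix. The transform $\int dx\,e^{isx/\pi}$ sends $k$ to $\pi^2\mathrm{sech}^2s$ and $\psi_0$ to $\pi\,\mathrm{sech}\,s$. Thus the form of $C/\gamma_{ee}$ tends to that of the nonnegative operator

$$
H=-\partial_s^2+1-U\,\mathrm{sech}^2s,\qquad U_{\rm even}=2,\qquad U_{\rm odd}=2+4\lambda=(1+2\alpha)(2+2\alpha).\tag{22}
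$$

This limit must now be carried through the inverse in Eq. (4). Set $\eta=\zeta/(1+\zeta)$ and

$$
\hat A=\frac{\tau_0A}{1+\zeta}=Q\big[(1-\eta)\tau_0\gamma+\eta\,C/\gamma_{ee}\big]Q.
$$

By Eq. (20), $\hat A\gtrsim1$ on the range of $Q$. Consider any sequence with $t\to0$ and $\eta\to\eta_0\in[0,1]$. For $r>0$,

$$
\big(u_t,[\hat A+r]^{-1}u_t\big)=\max_{\phi\perp1}\big[2(u_t,\phi)-(\phi,[\hat A+r]\phi)\big].\tag{23}
$$

We claim that this tends to the same expression with $u$ and $1-\eta_0+\eta_0H$, in the space with weight $w$.

For the lower bound, insert $Q\phi$ with $\phi(x)$ bounded and use Eqs. (16) and (21). Bounded functions are dense in the form domain of $H$, because $H$ differs from multiplication by $1+x^2/\pi^2$ by a bounded operator.

For the upper bound, note that the maximizers $\phi_t$ have bounded norm. A subsequence therefore converges weakly on every finite $x$ interval to some $\phi\in L^2(w\,dx)$. The tails of $u_t$ and of $1$ are uniformly small in norm, so $(u_t,\phi_t)\to(u,\phi)$ and $\phi\perp1$. Restrict the nonnegative integrands of the quadratic term to $|x_i|\le N$ and $|x_{3,4}-x_1|\ge1/N$. On this set their coefficients converge uniformly. Weak lower semicontinuity, followed by monotone convergence as $N\to\infty$, proves the claim.

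Thus the Stieltjes transforms of the spectral measures of $\hat A$ in the states $u_t$ converge, and by Eq. (16) so do their total weights. The measures therefore converge weakly.

Equation (4) integrates these measures against $(a^2+\hat\beta^2)^{-1}$, where $a\gtrsim1$ is the spectral variable and $\hat\beta=\beta/(1+\zeta)$. The functions $(1+\hat\beta^2)/(a^2+\hat\beta^2)$ are uniformly bounded, equicontinuous, and at least $\min(1,a^{-2})$. The relative error is therefore $o(1)$ uniformly in $\beta$. It is also uniform in $\zeta$, since the sequence was arbitrary and $[0,1]$ is compact. The magnetoresistance is handled in the same way. This proves Eq. (7), with $\nu$ the spectral measure of $H$ in the state $u$. It remains to find this measure.

In the even sector $H=D^\dagger D$, with $D=\partial_s+\tanh s$. The partner $DD^\dagger=-\partial_s^2+1$ is multiplication by $h=1+x^2/\pi^2$. For $\psi\perp\psi_0$, therefore,

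$$
(\psi,\Phi(H)\psi)=\int dx\,|D\psi|^2\,\Phi(h)/h.
$$

In the $x$ representation $\partial_s$ is $ix/\pi$, and $\tanh s$ is principal value convolution with $[2\pi i\sinh(x/2)]^{-1}$. Using $D\psi_0=0$, we find

$$
D(\psi_0\phi)=\frac i\pi\,\psi_0\,\mathcal T\phi,\qquad \mathcal T\phi(x)=\int dy\,w(y)\,\frac{\phi(x)-\phi(y)}{f(y)-f(x)}.\tag{24}
$$

For $\phi=-\ln f$, the substitution $r=f(y)/f(x)$ gives

$$
\mathcal T\phi=\int_0^{1+e^x}\frac{\ln r}{r-1}\,dr,
$$

whose derivative is $\ln(1+e^x)$. Since $\mathcal T$ reverses parity, it sends $\ln[2\cosh(x/2)]$ to the odd part of this function, which is $G$. This proves Eq. (8).

In the odd sector the transform of $x\psi_0$ is proportional to $e_0$, where $e_n=\mathrm{sech}^{2n+1}s\,\tanh s$. Differentiation gives

$$
\big[H-1+(2n+1)^2\big]e_n=4\big(n+\tfrac12-\alpha\big)(n+2+\alpha)\,e_{n+1}.
$$

Also $(e_0,e_n)/(e_0,e_0)=n!/(\frac52)_n$, where $(a)_n=\Gamma(a+n)/\Gamma(a)$. With $h=1+4y^2$, the normalized spectral measure therefore obeys

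$$
\int d\nu_o\prod_{j=0}^{n-1}\Big[y^2+\big(j+\tfrac12\big)^2\Big]=\frac{(\frac12-\alpha)_n\,(2+\alpha)_n\,n!}{(\frac52)_n}.\tag{25}
$$

We identify it by Wilson's integral [15], whose link with such potentials goes back to Koornwinder [16]. For $-1<a_1<0$ and $a_j+a_1>0$ ($j=2,3,4$), that integral reads

$$
\frac1{2\pi}\int_0^\infty\left|\frac{\prod_{j=1}^4\Gamma(a_j+iy)}{\Gamma(2iy)}\right|^2dy+\frac{\prod_{j=2}^4\Gamma(a_j+a_1)\Gamma(a_j-a_1)}{\Gamma(-2a_1)}=\frac{\prod_{i<j}\Gamma(a_i+a_j)}{\Gamma(\sum_ja_j)}.\tag{26}
$$

Choose $(a_1,\dots,a_4)=(-\alpha,\frac12+n,\frac12,\frac32+\alpha)$, and divide by the right side at $n=0$. The right side becomes that of Eq. (25). Since $|\Gamma(\frac12+iy)^2/\Gamma(2iy)|^2=4\pi y\tanh\pi y$, the left side becomes the corresponding moment of the measure (9), whose point mass sits at $y^2=-\alpha^2$.

The two measures on $h\ge0$ thus have the same moments. The density in Eq. (9) decays as a power times $e^{-2\pi y}$, so the moments are at most ${\rm const}^n(2n)!$. By Carleman's criterion for the half line, the measures coincide. This proves Eq. (9).

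As a check, at $\alpha=0$ Eq. (9) reduces to $\frac34\int w\,h\,\Phi(h)\,dx$ with $h=1+x^2/\pi^2$. This gives $\int h\,d\nu_o=8/5$ and $\int h^{-1}d\nu_o=3/4$. Both numbers agree with the limits of the zero-field scaling function of Ref. [10].

Equation (13) now follows from Eq. (7) for small $t$, because $\nu$ is a finite nonzero measure supported on $h\ge1-4\alpha^2$. When $t$ is bounded away from zero, Eq. (20) and the boundedness of $C$ give $A\asymp\gamma_0(1+\zeta)$. Both sides of Eq. (13) are then comparable to $\|\delta\gamma\|^2/[\gamma_0(1+\zeta)]^2$.

To obtain Eq. (14), write $t=\sigma_*(g\ln g)^{-1/2}$. For $\sigma_*$ in a compact subset of $(0,\infty)$ we have $\Lambda=[\frac12+o(1)]\ln g$, and hence

$$
t^2=\frac{32\,\zeta\,[1+o(1)]}{\pi(2-v+v^2)\,g\ln g}.
$$

Equation (7) then gives the stated maximum. Other temperatures cannot compete, since Eqs. (13) and (16) give $r_H-1\lesssim\min[t^2,(gt\Lambda)^{-2}]$ and $t\Lambda$ increases with $t$. For large $g$, the product $(r_H-1)g\ln g$ is thus $\lesssim\sigma_0^2$ whenever $\sigma_*<\sigma_0$ or $\sigma_*>1/\sigma_0$, for any fixed $\sigma_0<1$.

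In the strong screening limit $\kappa$ is a pure number. Jensen's inequality applied to $\nu_o$ alone bounds it from below. The inequality $\zeta/(1+\zeta h)^2\le1/(4h)$, with $h\ge1$ in $\nu_e$, bounds it from above:

$$
0.51<\frac{5\pi^2}{96}\le\kappa\le1-\frac{\pi^2}{48}<0.80 .\tag{27}
$$

We can now return to the experiment. The sample analyzed in Ref. [4] is strongly screened and has $g\approx40$. Equations (14) and (27) would put the peak at 2–3%. This figure is only indicative, because $\ln g$ is not large.

A firmer conclusion follows from Eq. (4) alone. With or without carrier collisions, $r_H\ge1$, and $r_H$ cannot increase with $|B|$. Gao *et al.* report a low-field Hall slope about 20% *below* the value fixed by the quantum Hall plateaus, and a slope that *grows* with field. The isotropic Boltzmann equation cannot produce either feature. The comparison in Ref. [6] does not reveal this, because its overall scale of $R_H$ was taken from the data.

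Before concluding, we state the limits of these results. They are proved for the kinetic equation (1)–(4), with static screening and Born amplitudes. We have not bounded the rate at which the $o(1)$ terms vanish, and we expect convergence to be only logarithmic once $\zeta\gtrsim1$. The constants in Eq. (13) are not optimized. Phonons, band warping, Landau quantization and corrections to the Boltzmann equation in powers of $1/g$ are omitted. Among the last, the ballistic interaction correction of Ref. [5] is of order $1/(gT\tau_0)$. At the peak this is of order $g^{-3/2}(\ln g)^{1/2}$, parametrically smaller than Eq. (14).

In summary, we have obtained the low temperature Hall ratio of the screening theory in closed form, including the $2k_F$ anomaly and the full Born collision integral. The Hall coefficient first rises as $T^2$, with the coefficient (11), and then falls once carriers collide with each other more often than with impurities. At fixed screening, its relative variation vanishes as $1/(k_Fl\ln k_Fl)$ in the clean limit. This dependence on mobility, absent from the impurity-only theory, can be tested by comparing samples of equal density.

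---

[1] S. V. Kravchenko *et al.*, Phys. Rev. B **50**, 8039 (1994).

[2] S. Das Sarma and E. H. Hwang, Phys. Rev. Lett. **83**, 164 (1999); Phys. Rev. B **69**, 195305 (2004).

[3] F. Stern, Phys. Rev. Lett. **44**, 1469 (1980); A. Gold and V. T. Dolgopolov, Phys. Rev. B **33**, 1076 (1986).

[4] X. P. A. Gao *et al.*, Phys. Rev. Lett. **93**, 256402 (2004).

[5] G. Zala, B. N. Narozhny, and I. L. Aleiner, Phys. Rev. B **64**, 201201(R) (2001).

[6] S. Das Sarma and E. H. Hwang, arXiv:cond-mat/0412670.

[7] R. W. Keyes, J. Phys. Chem. Solids **6**, 1 (1958).

[8] W.-R. Lee, A. M. Finkel'stein, and G. Schwiete, arXiv:2011.04808.

[9] T. Kiliptari and D. L. Maslov, Phys. Rev. B **112**, 045121 (2025).

[10] T. Kiliptari, V. I. Yudson, and D. L. Maslov, arXiv:2605.21774. The limits of the scaling function are quoted in S. Bhattacharjee, T. Kiliptari, and D. L. Maslov, arXiv:2605.26207.

[11] G. A. Brooker and J. Sykes, Phys. Rev. Lett. **21**, 279 (1968); H. H. Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. A **27**, 532 (1968). With impurities: A. J. Bennett and M. J. Rice, Phys. Rev. **185**, 968 (1969). In 2D: A. O. Lyakhov and E. G. Mishchenko, arXiv:cond-mat/0209013.

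[12] S. Kryhin and L. Levitov, Phys. Rev. B **107**, L201404 (2023).

[13] P. J. Ledwith, H. Guo, and L. Levitov, arXiv:1905.03751; S. Boeve and J. Hofmann, arXiv:2611.27980.

[14] P. F. Maldague, Surf. Sci. **73**, 296 (1978).

[15] J. A. Wilson, SIAM J. Math. Anal. **11**, 690 (1980); R. Koekoek, P. A. Lesky, and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010), Sec. 9.1.

[16] T. H. Koornwinder, Lecture Notes in Math. **1171**, 174 (1985).
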